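\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of dispersive blow up]{An elementary proof of
dispersive blow up for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Bona, Ponce, Saut and Sparber on
dispersive blow up for nonlinear Schr\"odinger equations in $\R^n$. All the
dimensions, powers and Sobolev indices in that theorem, including $s=n/2$,
are handled by one argument. The solution is the sum of an explicit free wave
and a correction obtained by Picard iteration in a Sobolev algebra. No local
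well-posedness theory is invoked, and the Duhamel integral is controlled by
the unitarity of the free group alone.

\vspace{.3cm}
\noindent{\scshape R\'esum\'e}. On donne une preuve courte du th\'eor\`eme
d'explosion dispersive de Bona, Ponce, Saut et Sparber, y compris dans le cas
limite $s=n/2$. La solution est la somme d'une onde libre explicite et d'une
correction construite par it\'eration dans une alg\`ebre de Sobolev.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the theory of dispersive blow up, which grew out of a
remark in \cite{BBM} and was developed by Bona and Saut in \cite{BS1,BS2}.
Because waves of different lengths travel at different speeds, a smooth and
bounded disturbance can be arranged so that infinitely many of its components
reach one point at the same instant. The amplitude there is then infinite,
however small the disturbance was at the outset.

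Specifically, consider the initial-value problem
\begin{equation}\label{NLS}
i\partial_tu+\Delta u\pm F(u)=0,\qquad u\big|_{t=0}=u_0,\qquad F(z)=|z|^pz,
\end{equation}
on $\R^n$, $n\ge1$. It is assumed throughout that
\begin{equation}\label{p}
p>0,\quad\text{and}\quad p\ge\lfloor n/2\rfloor
\ \text{ unless $p$ is an even integer.}
\end{equation}
Dispersive blow up for \eqref{NLS} was proved in \cite{BS2} when $n=1$ and
$p<3$, and in the whole range \eqref{p} by Bona, Ponce, Saut and Sparber
\cite[Theorem 3.4]{BPSS}. The latter proof has three parts. First, data of the
form $e^{-i\alpha|x|^2}(1+|x|^2)^{-m}$ are shown to focus under the free flow,
by way of Bessel functions, and to lie in $H^s$ for suitable $s<n/2$, by way
of pointwise bounds on fractional derivatives. Next, the Cazenave--Weissler
theory \cite{CW} supplies a solution. Finally, the Duhamel integral is shown
to gain half a derivative, using local smoothing, maximal function estimates
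and Leibniz rules in mixed norms.

The closest work to the present one, and the simplest earlier proof known to
us, is that of Hong and Taskovi\'c \cite{HT} for $n\ge2$. They retain the
first two parts. In the third, they combine the $L^{r'}$--$L^r$ decay estimate
with fractional Leibniz and Sobolev inequalities in $L^r$-based spaces.

Our aim is to show that the theorem needs neither a theory of rough solutions
nor a smoothing estimate for the Duhamel operator. A free wave
$V\in C(\R;H^{n/2})$ which blows up at the origin is written down as a
lacunary series, and its properties are read off term by term. The main
observation is that the nonlinear term is smoother than $V$ \emph{before} it
is integrated in time. For some $\sigma>n/2$,
\begin{equation}\label{idea}
\|F(V(t)+w)\|_{H^\sigma}\le C\big(1+|t|^{-1/2}\big)
\quad\text{whenever}\quad\|w\|_{H^\sigma}\le1 .
\end{equation}
This comes from applying the classical bound
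$\|F(f)\|_{H^\sigma}\le C\|f\|_{H^\sigma}^{p+1}$ locally in space. The
right-hand side of \eqref{idea} is locally integrable, so Picard iteration
produces a solution which differs from a multiple of $V$ by a bounded
continuous function.

Thus existence and blow up are obtained together, without Strichartz
estimates, fractional calculus in $L^r$ or special functions. The homogeneous
Strichartz estimate is quoted once, afterwards, because the statement in
\cite{BPSS} places the solution in a Strichartz class. The smoothing estimates
of \cite{BPSS,HT} concern general $H^s$-solutions and have other uses; they
are bypassed here, not reproved.

Section 2 contains the free wave and the classical bound just mentioned. The
theorem is stated and deduced from \eqref{idea} in Section 3, and \eqref{idea}
is proved in Section 4.

\section{Mathematical preliminaries}

Write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and
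$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The norm of $L^r(\R^n)$ is
$\|\cdot\|_r$, and $\|f\|_{H^s}=\|\langle\xi\rangle^s\widehat f\,\|_2$. A norm
is $+\infty$ for a function outside the corresponding space. Constants implied
by $\lesssim$ and $\simeq$ depend only on the exponents, the dimension and
fixed auxiliary functions. Once and for all, set
\begin{equation}\label{sigma}
\eps=\frac{\min\{1,p\}}{4(p+1)}\in\Big(0,\frac18\Big],\qquad
\sigma=\frac n2+\eps .
\end{equation}
Then $H^\sigma$ is an algebra, and it embeds in the bounded continuous
functions.

\subsection{Dispersive blow up for the free equation}

The group $e^{it\Delta}$ is unitary on every $H^s$, and for
$f\in L^1\cap L^2$ and $t\neq0$,
\begin{equation}\label{kernel}
e^{it\Delta}f(x)=\frac1{(4\pi it)^{n/2}}\int_{\R^n}e^{i|x-y|^2/4t}f(y)\,dy .
\end{equation}
Fix a Schwartz function $g$ with $g(0)=1$ and with $\widehat g$ supported in
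$\{1<|\xi|<2\}$. Put $G(x,t)=e^{it\Delta}g(x)$ and define
\begin{equation}\label{V}
\phi(x)=\sum_{j\ge1}\frac{g(2^jx)}j,\qquad
V(x,t)=e^{it\Delta}\phi(x)=\sum_{j\ge1}\frac{G(2^jx,4^jt)}j .
\end{equation}
The function $\phi$ is a standard example of an unbounded element of
$H^{n/2}$. Smooth data will be obtained by running it backward in time, a
device used for the Korteweg--de Vries equation in, for instance, \cite{LPS}.

\begin{lemma}\label{lem:linear}
Let $\rho=|x|+|t|^{1/2}$. Then
\begin{enumerate}
\item $\phi\in H^{n/2}$, and $V(t)\in H^{n/2}\cap L^\infty\cap C^\infty$ for
every $t\ne0$,
\item $V$ is continuous on $\R^{n+1}\setminus\{(0,0)\}$, and
\item $V(x,t)=\log\log(1/\rho)+O(1)$ as $\rho\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $g(2^j\cdot)$ are bounded in $H^{n/2}$ and have disjoint Fourier
supports. As $\sum j^{-2}<\infty$, the series \eqref{V} converge in $H^{n/2}$.
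Moreover $\||x|^mg(2^jx)\|_1=C_m2^{-j(n+m)}$, so $|x|^m\phi\in L^1$ for all
$m\ge0$. By \eqref{kernel}, $V(t)$ is therefore bounded and smooth when
$t\ne0$. This is (1).

The formula
$G(x,t)=(2\pi)^{-n}\int e^{ix\cdot\xi-it|\xi|^2}\widehat g(\xi)\,d\xi$ shows
that $G$ and its first derivatives are bounded. After one integration by
parts, it also gives $\rho|G|\lesssim1+|t|$. From \eqref{kernel} and the
boundedness of $G$,
\begin{equation}\label{decay}
|G(x,t)|\lesssim(1+|t|)^{-n/2}.
\end{equation}
Hence $\rho|G|^3\lesssim1$. Since $G(0,0)=1$, we have
\[
|G|\lesssim\rho^{-1/3}\quad\text{for }\rho>0,\qquad
|G-1|\lesssim\rho\quad\text{for }\rho\le1 .
\]
Replacing $(x,t)$ by $(2^jx,4^jt)$ multiplies $\rho$ by $2^j$. The series for
$V$ thus converges uniformly on $\{\rho\ge c\}$ for each $c>0$, which gives
(2). Finally, if $J\ge1$ and $2^{-J-1}<\rho\le2^{-J}$, then
\[
\Big|V(x,t)-\sum_{j\le J}\frac1j\Big|
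\lesssim\sum_{j\le J}2^j\rho+\sum_{j>J}(2^j\rho)^{-1/3}\lesssim1,
\]
and (3) follows.
\end{proof}

\subsection{The power nonlinearity in $H^\sigma$}

The next lemma is classical (see \cite[Chapter 5]{RS} for results of this
kind). For even $p$ it is just the algebra property. For completeness, the
other cases are derived by Moser's argument \cite{Mo} and interpolation in the
manner of \cite{Ta}.

\begin{lemma}\label{lem:moser}
For all $f\in H^\sigma$, one has
$\|F(f)\|_{H^\sigma}\lesssim\|f\|_{H^\sigma}^{p+1}$.
\end{lemma}

\begin{proof}
Suppose $p$ is not an even integer and let $k=\lfloor n/2\rfloor+1$, so that
$\sigma<k\le p+1$. By homogeneity, assume $\|f\|_{H^\sigma}=1$. For
$\lambda>0$, define $f_\lambda$ by
$\widehat{f_\lambda}=\mathbf 1_{\{|\xi|\le\lambda\}}\widehat f$. Since
$\|\widehat f\,\|_1\lesssim1$, the functions $f$ and $f_\lambda$ take their
values in a fixed disc. We claim that
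\[
\|F(f)\|_2\lesssim1,\quad
\|F(f)-F(f_\lambda)\|_2\lesssim\|f-f_\lambda\|_2,\quad
\|\nabla^kF(f_\lambda)\|_2\lesssim\|\nabla^kf_\lambda\|_2 .
\]
The first two bounds hold because $F$ is Lipschitz on the disc. For the third,
let $F_\eta(z)=(\eta^2+|z|^2)^{p/2}z$ with $0<\eta\le1$. As $k\le p+1$, its
derivatives of order at most $k$ are bounded on the disc, uniformly in $\eta$.
By the chain rule, $|\nabla^kF_\eta(f_\lambda)|$ is dominated by a sum of
products $\prod_i|\nabla^{k_i}f_\lambda|$ with $k_i\ge1$ and $\sum k_i=k$.
Apply H\"older's inequality and the Gagliardo--Nirenberg inequality \cite{Ni}
\[
\|\nabla^lf_\lambda\|_{2k/l}\lesssim
\|f_\lambda\|_\infty^{1-l/k}\|\nabla^kf_\lambda\|_2^{l/k},\qquad l=1,\dots,k,
\]
and let $\eta\to0$ to obtain the claim. By Plancherel's theorem, it follows
that
\[
\int_{|\xi|>\lambda}|\widehat{F(f)}|^2\,d\xi\lesssim
\int_{|\xi|>\lambda}|\widehat f\,|^2\,d\xi
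+\lambda^{-2k}\int_{|\xi|\le\lambda}|\xi|^{2k}|\widehat f\,|^2\,d\xi .
\]
Multiply by $\lambda^{2\sigma-1}$ and integrate over $\lambda>0$. Since
$0<\sigma<k$, the outcome is
$\||\xi|^\sigma\widehat{F(f)}\|_2\lesssim\||\xi|^\sigma\widehat f\,\|_2\le1$.
\end{proof}

\section{Dispersive blow up for the nonlinear equation}

\subsection{The class of solutions}

As usual, \eqref{NLS} is understood in the integral form
\begin{equation}\label{duhamel}
u(t)=e^{it\Delta}u_0\pm i\int_0^te^{i(t-\tau)\Delta}F(u(\tau))\,d\tau .
\end{equation}
Call $(q,r)$ admissible if $2\le r\le\infty$, $2<q\le\infty$ and
$\frac2q=\frac n2-\frac nr$. For such pairs, Strichartz's inequality
\begin{equation}\label{strichartz}
\|e^{it\Delta}f\|_{L^q(\R;L^r)}\lesssim\|f\|_2
\end{equation}
holds (see \cite[Chapter 4]{LP}). Let $H^{s,r}=(1-\Delta)^{-s/2}L^r$, and let
$W^T_s$ consist of those $u\in C([0,T];H^s)$ which lie in
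$L^q([0,T];H^{s,r})$ for every admissible pair. For $s>0$, this is the class
of solutions in \cite[Proposition 3.1]{BPSS}. The positivity of $s$, required
there as well, is automatic in the theorem below unless $n=1$ and $p<1$.

\subsection{The main theorem and its proof}

The following statement contains \cite[Theorem 3.4]{BPSS}. A single initial
datum serves for all values of $s$.

\begin{theorem}\label{thm:main}
Assume \eqref{p}, and let $x_*\in\R^n$ and $0<t_*<T$. There is a
$u_0\in H^{n/2}(\R^n)\cap L^\infty(\R^n)\cap C^\infty(\R^n)$ for which
\eqref{NLS} has a solution $u$ on $[0,T]$ with the following properties.
\begin{enumerate}
\item It belongs to $W^T_s$ for every $s\le\frac n2$, and it is the only
solution in $W^T_s$ for every positive
$s\in(\frac n2-\frac1{2p},\frac n2]$.
\item $|u(x,t)|\to+\infty$ as $(x,t)\to(x_*,t_*)$.
\item $u$ is continuous on $(\R^n\times[0,T])\setminus\{(x_*,t_*)\}$. In
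particular, it is continuous on $\R^n\times([0,T]\setminus\{t_*\})$, and
$u(\cdot,t_*)$ is continuous on $\R^n\setminus\{x_*\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By translation, assume $x_*=0$. Put $v(t)=V(t-t_*)$ and $u_0=\delta v(0)$,
with $\delta>0$ to be chosen. By Lemma \ref{lem:linear}, $u_0$ has the stated
regularity. The function $u=\delta(v+w)$ satisfies \eqref{duhamel} exactly
when
\[
w(t)=\Phi w(t):=\pm i\delta^p\int_0^t
e^{i(t-\tau)\Delta}F\big(v(\tau)+w(\tau)\big)\,d\tau .
\]

{\it Step 1.} Following a device of Kato \cite{Ka}, consider the set
\[
B=\big\{w\in C([0,T];L^2):\ \|w(t)\|_{H^\sigma}\le1\text{ for all }t\big\}
\]
with the metric of $C([0,T];L^2)$. It is complete by Fatou's lemma. Let
$h(t)=1+|t-t_*|^{-1/2}$. For $w\in B$ and $t\ne t_*$, Proposition
\ref{prop:key} below gives
\begin{equation}\label{a}
\|F(v+w)(t)\|_{H^\sigma}\lesssim h(t).
\end{equation}
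In particular, $\|(v+w)(t)\|_\infty^p\le1+\|F(v+w)(t)\|_\infty\lesssim h(t)$.
The elementary inequality
\begin{equation}\label{lip}
\|F(f_1)-F(f_2)\|_2\lesssim
\big(\|f_1\|_\infty^p+\|f_2\|_\infty^p\big)\|f_1-f_2\|_2
\end{equation}
then shows that, for $w,\tilde w\in B$,
\begin{equation}\label{b}
\|F(v+w)(t)-F(v+\tilde w)(t)\|_2\lesssim h(t)\,\|w(t)-\tilde w(t)\|_2 .
\end{equation}
It also shows that $F(v+w)$ is continuous in $L^2$ for $t\neq t_*$, hence
measurable with values in $H^\sigma$. By \eqref{a}, it lies in
$L^1([0,T];H^\sigma)$, and so $\Phi w\in C([0,T];H^\sigma)$.

Now $\int_0^Th\le T+4\sqrt T$ and the free group is unitary. By \eqref{a} and
\eqref{b}, $\Phi$ is a contraction of $B$ into itself provided that
\begin{equation}\label{small}
\delta^p\big(T+4\sqrt T\,\big)\le c,
\end{equation}
where $c>0$ is a small constant. Fix such a $\delta$, let $w$ be the fixed
point and put $u=\delta(v+w)$.

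\medskip
{\it Step 2.} Since $w\in C([0,T];H^\sigma)$, it is bounded and continuous on
$\R^n\times[0,T]$. Assertions (2) and (3) now follow from Lemma
\ref{lem:linear}.

\medskip
{\it Step 3.} It remains to check (1). For $s\le n/2$, we know that
$u_0\in H^s$ and $F(u)\in L^1([0,T];H^s)$. Hence $u\in C([0,T];H^s)$, and
\eqref{duhamel}, \eqref{strichartz} and Minkowski's inequality give
\[
\|u\|_{L^q([0,T];H^{s,r})}\lesssim
\|u_0\|_{H^s}+\int_0^T\|F(u(\tau))\|_{H^s}\,d\tau<\infty
\]
for every admissible pair. Thus $u\in W^T_s$.

For uniqueness, let $s\in(\frac n2-\frac1{2p},\frac n2]$ be positive. As
$p\ge1$ when $n\ge2$, there is a $q$ with
\[
\frac n2-s<\frac2q<\min\Big\{1,\frac n2,\frac2p\Big\}.
\]
It belongs to an admissible pair with $q>p$, $r<\infty$ and $s>n/r$. By
Sobolev's embedding, $W^T_s\subset L^q([0,T];L^\infty)$. If
$\tilde u\in W^T_s$ is another solution, then
$a(\tau)=\|u(\tau)\|_\infty^p+\|\tilde u(\tau)\|_\infty^p$ is therefore
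integrable, and \eqref{lip} yields
\[
\|u(t)-\tilde u(t)\|_2\lesssim
\int_0^ta(\tau)\,\|u(\tau)-\tilde u(\tau)\|_2\,d\tau .
\]
Gronwall's lemma implies $\tilde u=u$.
\end{proof}

\begin{remark}
Since $\|u_0\|_{H^s}=\delta\|\phi\|_{H^s}$, condition \eqref{small} provides
an existence time $T=T(\|u_0\|_{H^s})$, as in \cite{BPSS}, which tends to
infinity as $\delta\to0$. The proof also identifies the singularity. Near
$(x_*,t_*)$,
\[
u(x,t)=\delta\log\log\frac1{|x-x_*|+|t-t_*|^{1/2}}+O(\delta).
\]
\end{remark}

\section{Smoothing of the nonlinear term}

This section supplies the estimate \eqref{idea} used in Step 1 above.

\begin{proposition}\label{prop:key}
If $t\ne0$ and $w\in H^\sigma$ satisfies $\|w\|_{H^\sigma}\le1$, then
\[
\|F(V(t)+w)\|_{H^\sigma}\lesssim1+|t|^{-1/2}.
\]
\end{proposition}

\begin{remark}
At time $t$, the part of $V$ with frequency $\lambda$ has spread over a
distance $\lambda|t|$, so little of it is left in any one unit ball. The same
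effect underlies the local smoothing estimates of \cite{CS,Sj,Ve}, but only
\eqref{decay} is needed here. The local $H^\sigma$-norms of $V(t)$ fail to be
square integrable in space. The nonlinearity raises them to the power $p+1$,
and that suffices. Localization of Sobolev norms as in Step 1 below is
classical (see \cite{St}). The norm arising in Step 2 is a Wiener amalgam norm
\cite{Fe}; the Schr\"odinger group is studied in spaces of this type in
\cite{CN}.
\end{remark}

\begin{proof}
{\it Step 1.} Let $\psi\in H^\sigma$ be nonzero and write
$\psi_y=\psi(\cdot-y)$. For every measurable $f$,
\begin{equation}\label{loc}
\int_{\R^n}\|\psi_yf\|_{H^\sigma}^2\,dy\simeq\|f\|_{H^\sigma}^2,
\end{equation}
with constants depending on $\psi$. Indeed,
$\int\|\psi_yf\|_2^2\,dy=\|\psi\|_2^2\|f\|_2^2$, so both sides are infinite
unless $f\in L^2$. If $f\in L^2$, then
\[
\widehat{\psi_yf}(\xi)=(2\pi)^{-n}\int e^{-iy\cdot\eta}\,
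\widehat\psi(\eta)\widehat f(\xi-\eta)\,d\eta .
\]
By Plancherel's theorem in $y$, the left-hand side of \eqref{loc} equals
\[
(2\pi)^{-n}\iint\langle\xi+\eta\rangle^{2\sigma}
|\widehat\psi(\eta)|^2|\widehat f(\xi)|^2\,d\eta\,d\xi ,
\]
and \eqref{loc} follows from
$\langle\xi\rangle\langle\eta\rangle^{-1}\lesssim\langle\xi+\eta\rangle
\lesssim\langle\xi\rangle\langle\eta\rangle$.

\medskip
{\it Step 2.} Fix a nonzero Schwartz function $\chi$ with $\widehat\chi$
supported in the unit ball, and measure the size of $f$ near $y$ by
\[
Nf(y)=\|\chi_yf\|_{H^\sigma}.
\]
The nonlinearity is multiplicative, so that $F(\chi_y)F(f)=F(\chi_yf)$. Use
\eqref{loc} with $\psi=F(\chi)$, which lies in $H^\sigma$ by Lemma
\ref{lem:moser}, and then apply that lemma to $\chi_yf$. This gives
\begin{equation}\label{gain}
\|F(f)\|_{H^\sigma}\simeq
\Big(\int_{\R^n}\|F(\chi_yf)\|_{H^\sigma}^2\,dy\Big)^{1/2}
\lesssim\|Nf\|_{2p+2}^{p+1}.
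\end{equation}

{\it Step 3.} We estimate $\|Nf\|_{2p+2}$ for each term of $V(t)+w$
separately. By \eqref{loc} with $\psi=\chi$,
\begin{equation}\label{holder}
\|Nf\|_{2p+2}^{p+1}\le\|Nf\|_\infty^p\|Nf\|_2
\lesssim\|Nf\|_\infty^p\|f\|_{H^\sigma}.
\end{equation}
Because $H^\sigma$ is an algebra, $\|Nw\|_\infty\lesssim1$, and hence
$\|Nw\|_{2p+2}\lesssim1$.

Next, let $V_j(x)=G(\lambda x,\lambda^2t)$ with $\lambda=2^j$. Unitarity and
\eqref{decay} give
\[
\|V_j\|_2\lesssim\lambda^{-n/2},\qquad
\|V_j\|_\infty\lesssim\lambda^{-n/2}(\lambda|t|)^{-n/2}.
\]
Both $V_j$ and $\chi_yV_j$ have Fourier support in $\{|\xi|\le3\lambda\}$.
Therefore $\|V_j\|_{H^\sigma}\lesssim\lambda^\eps$ and
\[
NV_j(y)\lesssim\lambda^\sigma\|\chi_yV_j\|_2
\lesssim\lambda^\sigma\min\big\{\|V_j\|_2,\|V_j\|_\infty\big\}
\lesssim\lambda^\eps(1+\lambda|t|)^{-n/2}.
\]
Insert these bounds in \eqref{holder}. Since $2\eps\le\frac{np}{2p+2}$ by
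\eqref{sigma},
\[
\|NV_j\|_{2p+2}\lesssim\lambda^\eps(1+\lambda|t|)^{-\frac{np}{2p+2}}
\le\lambda^\eps(\lambda|t|)^{-2\eps}=2^{-j\eps}|t|^{-2\eps}.
\]
The series $V(t)=\sum j^{-1}V_j$ converges in $L^2$, so
$N(V(t)+w)\le Nw+\sum NV_j$ pointwise. Summing a geometric series, we obtain
\[
\|N(V(t)+w)\|_{2p+2}\lesssim1+|t|^{-2\eps}.
\]
As $2\eps(p+1)\le\frac12$, the proposition follows from \eqref{gain}. This
also completes the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
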